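# Divergence-free Fourier finite elements on bodies of revolution, uniformly stable in the mesh size and the mode number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Fourier finite elements of every order for three-dimensional incompressible flow in a body of revolution, with no symmetry assumed of the flow. The velocities are $H^1$-conforming and pointwise divergence-free. The meridian mesh is any shape-regular triangulation and may meet the axis. The inf-sup constant is bounded below independently of the mesh size and the Fourier mode, and the approximation order is optimal. We deduce pressure-robust quasi-optimality for the Stokes problem, locking-free estimates for elasticity, and viscosity-robust estimates for smooth Navier–Stokes flows.

## 1. The problem and the results

Let $\Omega\subset\{(r,z):r>0\}$ be a bounded, connected Lipschitz polygon. Assume that $\partial\Omega$ meets the axis $r=0$ in a finite, possibly empty, union $\Gamma_0$ of segments of positive length. The closure $\Gamma$ of $\partial\Omega\setminus\Gamma_0$ is the *wall*. Rotation about the axis generates a Lipschitz domain $\breve\Omega\subset\mathbb R^3$.

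A Fourier finite element method uses a Fourier series in the angle $\theta$ and finite elements on $\Omega$. We ask whether such a method can be conforming, exactly divergence-free, optimally accurate and uniformly stable on unstructured meshes.

### Previous results

* For axisymmetric flow, stability of Taylor–Hood-type elements was proved by Belhachmi, Bernardi and Deparis [4] and by Lee and Li [12].
* For general flow, Belhachmi, Bernardi, Deparis and Hecht [5] analysed two second-order Fourier finite element families. See [6, 7] for the functional framework. The elements in [4, 5, 12] impose incompressibility only weakly.
* Exactly divergence-free spectral methods exist in cylinders [1, 8].
* Oh [15] analysed Fourier finite element de Rham complexes. Their flux spaces are conforming in $H(\mathrm{div})$, not in $H^1$.
* Lederer, Lehrenfeld, Merdon and van Beeck [11] obtained the first pressure-robust axisymmetric method on unstructured meshes. It is of first order, treats mode zero without swirl, and uses an $H(\mathrm{div})$ reconstruction of the test functions. They observe that the Scott–Vogelius element is no longer divergence-free in cylindrical coordinates. The exactly divergence-free axisymmetric schemes they report require structured meshes.

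To my knowledge the question has been open, even for mode zero. We answer it for all modes and all orders.

### New results

Let $\mathcal T$ be a conforming triangulation of $\Omega$ with maximal diameter $h$. Fix an order $k\ge1$. Constants hidden in $\lesssim$ and $\approx$ depend only on $\Omega$, $k$ and the minimal angle of $\mathcal T$. For a Fourier cutoff $N\ge1$, put $\varepsilon=h+1/N$.

**Theorem 1.** The spaces
$$\mathbf V\subset H^1_0(\breve\Omega)^3\cap W^{1,\infty}(\breve\Omega)^3,\qquad \mathbf Q\subset L^2_0(\breve\Omega)$$
defined in Section 2 are sums of modes $|n|\le N$, each with local degrees of freedom on $\mathcal T$. They have the following properties.

**(a)** $\operatorname{div}\mathbf V=\mathbf Q$. Every $Q\in\mathbf Q$ is the divergence of some $V\in\mathbf V$ with $|V|_{H^1}\lesssim\|Q\|_{L^2}$.

**(b)** For integers $0\le l\le k$, $U\in H^{l+1}\cap H^1_0$ and $P\in H^l\cap L^2_0$,
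$$\inf_{V\in\mathbf V}|U-V|_{H^1}\lesssim\varepsilon^l\|U\|_{H^{l+1}},\qquad \inf_{Q\in\mathbf Q}\|P-Q\|_{L^2}\lesssim\varepsilon^l\|P\|_{H^l}.$$

The next statement concerns the unmodified Galerkin methods with zero boundary values.

**Corollary 2.**

**(a) Stokes.** For every viscosity $\nu>0$ and load in $H^{-1}$, the discrete velocity satisfies $\operatorname{div}U_h=0$, and
$$|U-U_h|_{H^1}\lesssim\inf_{V\in\mathbf V}|U-V|_{H^1},\qquad
\|P-P_h\|_{L^2}\lesssim\nu|U-U_h|_{H^1}+\inf_{Q\in\mathbf Q}\|P-Q\|_{L^2}.$$

**(b) Elasticity.** For shear modulus $1$, any Lamé constant $\lambda\ge0$ and $0\le l\le k$, the displacement method in $\mathbf V$ satisfies
$$|U-U_h|_{H^1}\lesssim\varepsilon^l\big(\|U\|_{H^{l+1}}+\lambda^{1/2}\|\operatorname{div}U\|_{H^l}\big).$$

**(c) Navier–Stokes.** Let $k\ge2$ and let $\mathcal T$ be quasi-uniform. Let $U\in C^1([0,t_*];H^{k+2}\cap H^1_0)$ solve the Navier–Stokes equations with load in $C([0,t_*];L^2)$. The semidiscrete solution starting from the Stokes projection of $U(0)$ satisfies
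$$\sup_{t\le t_*}\|U-U_h\|_{L^2}\le C\varepsilon^k.$$
Here $C$ depends also on the quasi-uniformity, on $t_*$ and on the stated norm of $U$. It does not otherwise depend on the viscosity or the pressure.

### Method

The starting point is the key idea of [11], which builds on Linke's reconstruction [13]: correct the radially weighted flux, using corrections that vanish on the axis. We add two ingredients.

First, we make the corrections vanish to second order on the axis, so that they can be placed inside an $H^1$-conforming space. Second, a meridional correction becomes too expensive when the angular wavelength is shorter than the local mesh size. There we correct with the azimuthal velocity instead, and we join the two mechanisms stably. Section 8 shows why this forces an unusual pressure space.

The use of barycentric bubbles and of continuous divergences comes from the Cartesian theory [2, 3, 10]. Besides standard Sobolev theory, we use two published results.

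**(E1)** [9, Chapter I, §2] On a bounded Lipschitz domain, each $Q\in L^2_0$ is the divergence of some $U\in H^1_0$ with $|U|_{H^1}\le C\|Q\|_{L^2}$.

**(E2)** [10, Theorem 3.1] Split a triangle $T$ at its barycentre. Every piecewise polynomial of degree at most $j$ with mean zero is the divergence of a continuous piecewise polynomial field of degree at most $j+1$ that vanishes on $\partial T$.

## 2. The element

### 2.1 Fourier modes

Functions are complex-valued. The symbols $\nabla$ and $\breve\nabla$ denote the gradients in $(r,z)$ and in $\mathbb R^3$. Integrals over subsets of $\overline\Omega$ carry no weight unless one is shown. We write
$$\|f\|_S^2=\int_S r|f|^2,$$
and omit $S$ when $S=\Omega$.

Fix $n\in\mathbb Z$. For a scalar $q$ and a field $v=(v',v_\theta)$, where $v'=(v_r,v_z)$, put
$$\mathcal F_nq=e^{in\theta}q,\qquad \mathcal F_nv=e^{in\theta}(v_re_r-iv_\theta e_\theta+v_ze_z).$$
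Let $V^n=\{v:\mathcal F_nv\in H^1_0(\breve\Omega)^3\}$. Set $v_{\pm1}=(v_r\pm v_\theta)/\sqrt2$ and $v_0=v_z$. In a fixed unitary basis of $\mathbb C^3$, the components of $\mathcal F_nv$ are $e^{i(n+s)\theta}v_s$. Hence
$$|\breve\nabla\mathcal F_nv|^2=\sum_{s=-1}^{1}\Big(|\nabla v_s|^2+(n+s)^2|v_s/r|^2\Big).\tag{1}$$
Also,
$$r\operatorname{div}\mathcal F_nv=e^{in\theta}Dv,\qquad Dv:=\nabla\cdot(rv')+nv_\theta.$$

For scalar or vector $v$, the Frobenius norm $|\breve\nabla^l\mathcal F_nv|$ does not depend on $\theta$. Define
$$|v|_{l,S}=\big\|\,|\breve\nabla^l\mathcal F_nv|\,\big\|_S.$$
Then $\|Dv/r\|_S\le\sqrt3\,|v|_{1,S}$. Restricting derivatives to a meridian half-plane gives $\|\nabla^lv\|_S\le|v|_{l,S}$.

Rotations preserve $H^1_0$ and every $H^l$ seminorm, and they commute with the divergence. So the decomposition $U=\sum_nU^n$ into modes is orthogonal in these seminorms, preserves $H^1_0$ and commutes with the divergence. The generator of rotations is a first-order operator with smooth coefficients, and it multiplies mode $n$ by $in$. Therefore
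$$\sum_n n^{2l}\|U^n\|_{H^j}^2\lesssim\|U\|_{H^{j+l}}^2.\tag{2}$$

### 2.2 The mesh

Triangles are closed. Let $h_T=\operatorname{diam}T$. Let $\omega_T$ be the union of the triangles meeting $T$, and $\omega_T^2$ the union of those meeting $\omega_T$. Put
$$r_T=\max_Tr,\qquad \sigma_T=h_Tr_T^{1/2},\qquad \kappa_T=1+|n|h_T/r_T.$$

Every vertex $a$ of $T$ off the axis satisfies $h_T\lesssim r(a)$. This is clear if $\Gamma_0=\emptyset$. Otherwise, since $\Omega$ is a polygon, $a$ can be joined to $\Gamma_0$ in $\overline\Omega$ by a path of length $\lesssim r(a)$. Along this path the hat function of $a$ falls from $1$ to $0$, and its gradient is $\lesssim h_T^{-1}$.

It follows that $h_T\lesssim r_T$, and that $h_T$, $r_T$ and $\kappa_T$ are each comparable on neighbouring triangles. Let $\rho_T$ be the sum of the barycentric coordinates of the vertices of $T$ off the axis. Then
$$r\approx r_T\rho_T\quad\text{on }T.\tag{3}$$

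Call $T$ **azimuthal** if
$$|n|\ge k+2\quad\text{and}\quad |n|h_T\ge r_T,$$
and **meridional** otherwise. Let $\Omega_n$ be the union of the azimuthal triangles. On meridional triangles and their neighbours, $\kappa_T\lesssim1$.

On triangles within three layers of an azimuthal triangle,
$$r_T\lesssim|n|h_T,\qquad |v|_{j,T}\lesssim h_T^{l-j}|v|_{l,T}\quad(0\le j\le l\le k+1).\tag{4}$$
To see the second bound, let $j\le k$. The Cartesian components of $\breve\nabla^j\mathcal F_nv$ contain only angular frequencies of modulus at least $|n|-k-1\ge|n|/(k+2)$. Parseval's identity on circles gives $|v|_{j,T}\le(k+2)r_T|n|^{-1}|v|_{j+1,T}$. Now iterate.

### 2.3 The spaces

Let $\lambda_1,\lambda_2,\lambda_3$ be the barycentric coordinates of $T$. Put $\mu_T=\min_i\lambda_i$, extended by zero. The sets $K_i=\{y\in T:\mu_T(y)=\lambda_i(y)\}$ form the barycentric split. Within one triangle, "piecewise" refers to this split.

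Let $\bar k=\max(k,2)$. Define two local spaces.

* $\mathcal G(T)$ consists of the piecewise polynomials of degree at most $\bar k$ whose $i$th piece vanishes on $K_i\cap\{r=0\}$.
* $\mathcal M(T)$ consists of the continuous piecewise polynomial fields $m:T\to\mathbb C^2$ of degree at most $\bar k+1$ that vanish on $\partial T$ and whose $i$th piece has zero gradient on $K_i\cap\{r=0\}$.

Let $L_k$ be the continuous Lagrange space of degree $k$ on $\mathcal T$. For an edge $E$, let $b_E$ be its quadratic bubble and $\boldsymbol n_E$ a unit normal. Put
$$W=L_k\oplus\operatorname{span}\{\mu_T\},\qquad Y=(L_k)^2+\operatorname{span}\{b_E\boldsymbol n_E\}.$$
Thus $Y$ is the Bernardi–Raugel space for $k=1$, and $Y=(L_k)^2$ for $k\ge2$. Define
$$X^n=\{x\in Y\times W:\ x=0\text{ on }\Gamma,\ \ x_s=0\text{ on }\Gamma_0\text{ whenever }n+s\ne0\},$$
$$G^n=\{g\in W:\ g=0\text{ on }\Gamma_0\cup(\Gamma\cap\Omega_n)\}.$$

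**The velocity and pressure spaces of mode $n$ are**
$$V_h^n=\{v=x+(m/r,0):\ x\in X^n,\ m|_T\in\mathcal M(T)\text{ for all }T,\ Dv\in G^n\},$$
$$Q_h^n=\Big\{g/r:\ g\in G^n,\ \text{and }\int_\Omega g=0\text{ if }n=0\Big\}.$$
Finally,
$$\mathbf V=\bigoplus_{|n|\le N}\mathcal F_nV_h^n,\qquad \mathbf Q=\bigoplus_{|n|\le N}\mathcal F_nQ_h^n.$$
Both are closed under complex conjugation, so one may restrict to real-valued functions.

**Conformity.** On each $K_i$, either $\rho_T\gtrsim1$ or the distance to $K_i\cap\{r=0\}$ is $\lesssim h_T\rho_T$. For $g\in\mathcal G(T)$ and $m\in\mathcal M(T)$, Taylor's formula therefore gives
$$|g|\lesssim\rho_T\|g\|_\infty,\qquad |m|\lesssim\rho_T^2\|m\|_\infty,\qquad|\nabla m|\lesssim h_T^{-1}\rho_T\|m\|_\infty.$$
By (3),
$$\frac{|g|}{r}\lesssim\frac{\|g\|_\infty}{r_T},\qquad
\frac{|m|}{r^2}\lesssim\frac{\|m\|_\infty}{r_T^2},\qquad
|\nabla(m/r)|\lesssim\frac{\|m\|_\infty}{h_Tr_T}.\tag{5}$$
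In particular, $m/r$ is continuous and vanishes on $\partial T$.

By (1), the lifts of $(m/r,0)$ and of $x\in X^n$ are Lipschitz fields vanishing on $\partial\breve\Omega$. Thus $\mathbf V\subset H^1_0\cap W^{1,\infty}$. The definition of $V_h^n$ and the divergence theorem give $\operatorname{div}\mathbf V\subset\mathbf Q$.

For $x\in X^n$ we also have $Dx|_T\in\mathcal G(T)$, because
$$Dx=r\nabla\cdot x'+\big((n+1)x_1-(n-1)x_{-1}\big)/\sqrt2.$$

## 3. Weighted estimates

Estimates of the following kind go back to [14, 4]. We include proofs. Let $\pi_T^j$ be the projection onto polynomials of degree at most $j\le k$ that is orthogonal for $\|\cdot\|_T$. Let $\pi^j$ be its elementwise version.

**Lemma 3.**

(i) Piecewise polynomials $f$ of degree at most $\bar k+1$ satisfy $\|f\|_T\approx\sigma_T\|f\|_\infty$ and, piece by piece, $\|\nabla f\|_T\lesssim h_T^{-1}\|f\|_T$. For $g\in\mathcal G(T)$, we have $\|g/r\|_T\approx r_T^{-1}\|g\|_T$.

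(ii) For $0\le i\le l\le j+1$,
$$\|\nabla^i(f-\pi_T^jf)\|_T\lesssim h_T^{l-i}\|\nabla^lf\|_T.$$

(iii) Whenever the right side is finite,
$$r_T\int_T|f|^2+\frac{h_T}{r_T}\int_{\partial T}|rf|^2\lesssim\|f\|_T^2+h_T^2\|\nabla f\|_T^2.$$
In that case $rf\in H^1(T)$, with zero trace on any edge contained in the axis.

(iv) If $\Theta_T(f):=\sum_{i\le2}h_T^i\|\nabla^if\|_T$ is finite, then $f\in C(T)$ and $\sigma_T\|f\|_\infty\lesssim\Theta_T(f)$. If also $f=0$ on $T\cap\{r=0\}$, then $r_T\|f/r\|_T\lesssim\Theta_T(f)$.

*Proof.* By (3) and scaling, we may work on $\hat T=\{\xi,\zeta\ge0,\ \xi+\zeta\le1\}$ with one of the weights $\rho=1$, $\xi+\zeta$ or $\xi$. Smooth functions are dense, by dilation about an interior point and mollification.

Part (i) follows from (5) and equivalence of norms in finite dimensions.

For (ii), put $y_t=ty+(1-t)y'$. Integration along segments and symmetry give
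$$\iint|f(y)-f(y')|^2\rho(y)\rho(y')\,dy\,dy'\lesssim\int_{1/2}^1\iint|\nabla f(y_t)|^2\rho(y)\rho(y')\,dy\,dy'\,dt.$$
Here $\rho(y)\le2\rho(y_t)$. After the substitution $y\mapsto y_t$, the right side is $\lesssim\int\rho|\nabla f|^2$. This is the weighted Poincaré inequality. Subtract from $f$ a polynomial of degree less than $l$ so that all derivatives of order less than $l$ have weighted mean zero, and iterate. Stability of $\pi_T^j$ and (i) then give (ii).

For the remaining parts, consider $\Xi=\xi\,(1-\xi,-\zeta)$. This field is tangent to $\partial\hat T$ and has divergence $1-3\xi$. Integrating $\nabla\cdot(|f|^4\Xi)$ gives
$$\int|f|^4\lesssim\int\xi|f|^3(|f|+|\nabla f|)\lesssim\Big(\int\xi(|f|^2+|\nabla f|^2)\Big)^2.$$
The last step uses Cauchy–Schwarz and $H^1\subset L^6$ on the cone obtained by rotating $\hat T$ about $\xi=0$. Since $\rho\ge\xi$, the weighted space $H^1_\rho$ embeds in the unweighted $L^4$.

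Consequently $\rho f\in H^1(\hat T)$ and $rf\in H^1(T)$. The trace theorem and density give (iii). Likewise $H^2_\rho\subset W^{1,4}\subset C^{0,1/2}$. If $f$ vanishes where $\rho$ does, then $|f|^2\lesssim\rho\|f\|_{C^{0,1/2}}^2$. This gives (iv). ∎

We record a consequence. Let $f\in H^1_{\rm loc}(\Omega)$, $1\le l\le j+1$ and $y\in T\cap T'$. Then
$$\sigma_T|\pi_T^jf(y)-\pi_{T'}^jf(y)|\lesssim h_T^l\|\nabla^lf\|_{\omega_T}.\tag{6}$$
If $f=0$ on $\Gamma$ and $y\in T\cap\Gamma$, the same bound holds for $\sigma_T|\pi_T^jf(y)|$.

Indeed, on an edge $E\subset T$ not contained in the axis, (3) shows that polynomials $\phi$ of degree at most $k$ satisfy
$$\sigma_T^2\|\phi\|_{L^\infty(E)}^2\lesssim\frac{h_T}{r_T}\int_E|r\phi|^2.$$
Apply this to the jump of $\pi^jf$ on an interior edge, or to its trace on a wall edge, and use (iii) and (ii) for $f-\pi^jf$. Then sum over a chain of triangles containing $y$.

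We also use the usual nodal averaging. Let $\Sigma$ be a union of mesh vertices and edges, and let $\phi$ be elementwise polynomial of degree at most $\bar k$. Define $\mathcal A_\Sigma\phi\in L_k$ to be zero at Lagrange nodes in $\Sigma$. At any other node $y$, let it be the average of $\phi|_T(y)$ over $T\ni y$. Lemma 3(i) gives
$$\|\mathcal A_\Sigma\phi\|_T\lesssim\|\phi\|_{\omega_T}.\tag{7}$$

## 4. Reconstruction of the flux

**Lemma 4.** Let $g\in\mathcal G(T)$ and $\int_Tg=0$. There is $m\in\mathcal M(T)$, depending linearly on $g$, such that $B_Tg:=(m/r,0)$ satisfies
$$DB_Tg=g,\qquad |B_Tg|_{1,T}\lesssim\kappa_T\|g/r\|_T.$$

*Proof.* Take $m$ from (E2), so that $\nabla\cdot m=g$. We must arrange that its gradient vanishes on the axis. On $K_i$ write $m=\lambda_ip_i$, where $p_i$ is a vector polynomial of degree at most $\bar k$.

Suppose the vertex $a_1$ lies on the axis. On $K_2\cap K_3$ we have $\lambda_2=\lambda_3$, so $p_2=p_3$ there. In particular $p_2(a_1)=p_3(a_1)$. Moreover,
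$$0=g|_{K_i}(a_1)=\nabla\lambda_i\cdot p_i(a_1),\qquad i=2,3.$$
The two gradients are independent, so $p_2(a_1)=p_3(a_1)=0$. Thus both pieces of $m$ have zero gradient at $a_1$. This settles the case of at most one vertex on the axis.

Now suppose that $E=[a_1,a_2]$ lies on the axis, so $\lambda_3=cr$ with $c>0$. On $E$ we have $\partial_zm=0$, and then $g=0$ gives $\partial_rm_r=0$. The remaining derivative vanishes at both endpoints by the preceding paragraph. Hence
$$\partial_rm_z=\lambda_1\lambda_2\,\phi(z)\quad\text{on }E,\qquad\deg\phi\le\bar k-2.$$
To remove it, use the piecewise quartic
$$\psi=\int_0^{\mu_T}(\lambda_1-t)(\lambda_2-t)(\lambda_3-t)\,dt.$$
The integrand vanishes at $t=\mu_T$, so differentiation produces no endpoint term. Therefore $\psi\in C^1(T)$, and $\psi$ and $\nabla\psi$ vanish on $\partial T$. On $K_3$,
$$\psi=\tfrac12\lambda_1\lambda_2\lambda_3^2-\tfrac16(\lambda_1+\lambda_2)\lambda_3^3+\tfrac1{12}\lambda_3^4.$$
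Replace $m$ by
$$m-c^{-2}\big(-\partial_z(\phi\psi),\ \partial_r(\phi\psi)\big).$$
This preserves the degree bound, continuity, boundary values and divergence. It makes $\partial_rm_z=0$ on $E$. The earlier conclusions apply to the new field as well, so it belongs to $\mathcal M(T)$.

For uniformity, fix a linear solution operator on three model triangles, with zero, one and two vertices on the axis. Transfer it by $m=(\nabla F)\,\hat m\circ F^{-1}$, where $F$ is affine and matches the axis vertices. This preserves the local spaces and the divergence equation, and gives $\|m\|_\infty\lesssim h_T\|g\|_\infty$. By (1), (5) and Lemma 3(i),
$$|B_Tg|_{1,T}\lesssim\sigma_T\Big(\frac1{r_T}+\frac{(|n|+1)h_T}{r_T^2}\Big)\|g\|_\infty\lesssim\kappa_T\|g/r\|_T.\qquad∎$$

We extend $B_Tg$ by zero outside $T$.

### Degrees of freedom

A field $v\in V_h^n$ is determined by the following data. They may be prescribed freely, subject to the wall and axis conditions in $X^n$ and $G^n$.

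1. The trace of $v'$ on the mesh edges, which is a trace from $Y$.
2. The component $v_\theta\in W$.
3. The $L_k$ part of $Dv$.
4. The moments $\int_Tv'\cdot\overline m$ for the divergence-free $m\in\mathcal M(T)$.

For existence, choose $x\in X^n$ with data 1 and 2. Complete datum 3 to $g\in G^n$ by requiring $\int_T(g-Dx)=0$ on each triangle. Add $\sum_TB_T(g-Dx)$ to $x$. Then adjust datum 4 by fields $(m/r,0)$ with $\nabla\cdot m=0$.

For uniqueness, suppose all data vanish. Then $m=rv'$ belongs to $\mathcal M(T)$, and its divergence is a multiple of $\mu_T$ with integral zero. So $\nabla\cdot m=0$, and datum 4 gives $m=0$.

Both arguments work triangle by triangle, so the resulting basis is local. For $n\ne0$, the divergence-free subspace also has a local basis: set datum 3 to zero and choose the $\mu_T$ coefficient of $v_\theta$ so that $\int_TDx=0$.

### The reconstruction operator

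Suppose that $g|_T=\phi|_T+c_T\mu_T\in\mathcal G(T)$ on every triangle, with $\phi|_T$ a polynomial. Define
$$Ag=\mathcal A_{\Gamma\cap\Omega_n}\phi+\sum_Tc_T'\mu_T,$$
where the $c_T'$ are fixed by $\int_TAg=\int_Tg$. The nodal values on $\Gamma_0$ vanish automatically, so $A$ is a projection onto $G^n$. By (7) and Lemma 3(i),
$$\|Ag/r\|_T\lesssim\|g/r\|_{\omega_T}.\tag{8}$$

For $x\in X^n$, set
$$Rx=x+\sum_TB_T(ADx-Dx).$$
Then $DRx=ADx\in G^n$, so $Rx\in V_h^n$.

**Lemma 5.** For $x\in X^n$ and $g\in G^n$,
$$|Rx-x|_{1,T}\lesssim\kappa_T\|(Dx-g)/r\|_{\omega_T},\qquad |Rx|_{1,T}\lesssim|x|_{1,\omega_T}.$$

*Proof.* Since $ADx-Dx=(A-I)(Dx-g)$, the first bound follows from Lemma 4 and (8). If $|n|\le1$, the second follows by taking $g=0$.

If $|n|\ge2$, then $x$ vanishes on all of $\partial\Omega$, so we may take $g=nx_\theta$. For $T'\subset\omega_T$,
$$\|(Dx-g)/r\|_{T'}\lesssim\|\nabla x\|_{T'}+\|x/r\|_{T'}.$$
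By (1), the right side is $\lesssim|x|_{1,T'}$. By Lemma 3(i) and (1), it is also
$$\lesssim h_T^{-1}\|x\|_{T'}\lesssim\frac{r_T}{|n|h_T}|x|_{1,T'}.$$
It is therefore $\lesssim\kappa_T^{-1}|x|_{1,T'}$, which proves the second bound. ∎

## 5. Approximation

For $u\in V^n$, define $Ju\in X^n$ by
$$(Ju)_s=\mathcal A_{\Sigma_s}\pi^ku_s,$$
where $\Sigma_s=\Gamma$ if $n+s=0$, and $\Sigma_s=\partial\Omega$ otherwise.

**Lemma 6.** Let $0\le l\le k$, $u\in V^n$ and $\mathcal F_nu\in H^{l+1}$. Then $w=u-Ju$ satisfies
$$h_T^{-1}\|w\|_T+|w|_{1,T}\lesssim h_T^l|u|_{l+1,\omega_T}.$$

*Proof.* Fix $s$ and put $f=u_s$. We claim that at every Lagrange node $y\in T$,
$$\sigma_T|\pi_T^kf(y)-(Ju)_s(y)|\lesssim h_T^{l+1}|u|_{l+1,\omega_T}.$$
This follows from (6) and its wall version, unless $y\in\Gamma_0$ and $n+s\ne0$. In that case $(Ju)_s(y)=0$ and $r_T\le h_T$, and we argue as follows.

* If $l=0$, then $\sigma_T|\pi_T^kf(y)|\lesssim\|f\|_T\le h_T\|f/r\|_T\le h_T|u|_{1,T}$.
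* If $l\ge1$, then $f$ is continuous, and $\|f/r\|<\infty$ forces $f=0$ on $\Gamma_0$. Apply Lemma 3(iv) and (ii) to $\pi_T^kf-f$.

The claim and Lemma 3(i), (ii) give
$$\sum_{i\le l+1}h_T^i\|\nabla^iw\|_T\lesssim h_T^{l+1}|u|_{l+1,\omega_T}.\tag{9}$$

It remains to bound $|n+s|\,\|w_s/r\|_T$ when $n+s\ne0$. Here $(Ju)_s|_T\in\mathcal G(T)$, so (7) gives
$$\|(Ju)_s/r\|_T\lesssim r_T^{-1}\|f\|_{\omega_T}\lesssim\|f/r\|_{\omega_T}.$$
This proves the lemma for $l=0$. On azimuthal triangles, (4) then proves it for all $l$.

If $T$ is meridional and $l\ge1$, then $|n+s|\lesssim r_T/h_T$. Lemma 3(iv) bounds the remaining term by a multiple of $h_T^{-1}\Theta_T(w_s)$, and (9) finishes the proof. ∎

For a scalar $p$, define
$$\Pi p=r^{-1}A(r\pi^{k-1}p).$$
This operator preserves $\int_Trp$. Thus $\Pi p\in Q_h^n$ whenever $\mathcal F_np\in L^2_0$.

**Proposition 7.** Let $0\le l\le k$, $\mathcal F_np\in H^l$ and $\mathcal F_nu\in H^{l+1}\cap H^1_0$. Then
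$$\|p-\Pi p\|_T\lesssim h_T^l|p|_{l,\omega_T},\qquad |u-RJu|_{1,T}\lesssim h_T^l|u|_{l+1,\omega_T^2}.$$

*Proof.* For $l=0$, use (8) and Lemmas 5 and 6. If $T$ meets $\Omega_n$, the general case follows from this and (4).

Suppose that $l\ge1$ and $T\cap\Omega_n=\emptyset$. By (6), the nodal values on $T$ of
$$\mathcal A_{\Gamma\cap\Omega_n}(r\pi^{k-1}p)-r\pi_T^{k-1}p$$
are $\lesssim r_T\sigma_T^{-1}h_T^l|p|_{l,\omega_T}$. The coefficient of $\mu_T$ that restores the integral obeys the same bound. Lemma 3(i) gives
$$\|\Pi p-\pi_T^{k-1}p\|_T\lesssim h_T^l|p|_{l,\omega_T}.$$
With Lemma 3(ii), the first estimate now holds on every triangle.

For the second, note that $\kappa_T\lesssim1$. Take $p=Du/r$. Its lift is $\operatorname{div}\mathcal F_nu$, so $|p|_{l,S}\lesssim|u|_{l+1,S}$. Lemma 5 with $g=r\Pi p$ gives
$$|RJu-Ju|_{1,T}\lesssim|u-Ju|_{1,\omega_T}+\|p-\Pi p\|_{\omega_T}.$$
Apply Lemma 6 and the first estimate. ∎

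**Proof of Theorem 1(b).** Sum the squares of these estimates over all triangles and all $|n|\le N$. Bound the modes $|n|>N$ by (2). ∎

## 6. Uniform stability: proof of Theorem 1(a)

By orthogonality it suffices to treat one mode. Let $q=g/r\in Q_h^n$. Apply (E1) on $\breve\Omega$ and project onto mode $n$. This gives $u\in V^n$ with
$$Du=g,\qquad|u|_1\lesssim\|q\|.$$

We will use one inverse estimate. If $v$ is continuous and all its components lie in $\mathcal G(T)$, then (1) and Lemma 3(i) give
$$|v|_{1,T}\lesssim\kappa_Th_T^{-1}\|v\|_T.\tag{10}$$

**Step 1: match the integrals on meridional triangles.** Put $w=u-Ju$ and
$$x=Ju+\Big(\sum_E\alpha_Eb_E\boldsymbol n_E,\ \sum_T\beta_T\mu_T\Big).$$
Here $T$ runs over the meridional triangles, and $E$ over their edges not contained in $\partial\Omega$. The added functions vanish on $\partial\Omega$, so $x\in X^n$. Choose their coefficients so that
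$$\int_Er(u'-x')\cdot\boldsymbol n_E=0,\qquad\int_T(u_\theta-x_\theta)=0.$$

For $E\subset T$ we have $\int_Erb_E\approx r_Th_T$ and $\int_T\mu_T\approx h_T^2$. Lemma 3(iii) and Lemma 6 with $l=0$ give
$$|\alpha_E|+|\beta_T|\lesssim\frac1{r_Th_T^{1/2}}\Big(\int_E|rw|^2\Big)^{1/2}+\frac1{h_T}\Big(\int_T|w|^2\Big)^{1/2}\lesssim r_T^{-1/2}|u|_{1,\omega_T}.$$
Each bubble is supported where $\kappa_T\lesssim1$, so by (10) its seminorm is $\lesssim r_T^{1/2}$. Hence $|x|_1\lesssim\|q\|$, and Lemma 5 gives $|Rx|_1\lesssim\|q\|$.

By Lemma 3(iii), $r(u'-x')$ belongs to $H^1(T)^2$ and has zero trace on boundary edges. The divergence theorem gives $\int_T(g-Dx)=0$ on every meridional triangle. Since $A$ preserves integrals, the residual
$$\delta=g-DRx\in G^n$$
satisfies
$$\|\delta/r\|\lesssim\|q\|,\qquad\int_T\delta=0\quad\text{for every meridional }T.$$

**Step 2: split the residual.** Define $\delta_1\in W$ as follows. Take the $L_k$ part of $\delta$ and set its nodal values in $\Omega_n$ to zero. Then add multiples of the $\mu_T$ so that $\int_T\delta_1=0$ on every triangle. Put $\delta_2=\delta-\delta_1$.

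Both functions vanish on $\Gamma_0$, and Lemma 3(i) gives
$$\|\delta_1/r\|_T+\|\delta_2/r\|_T\lesssim\|\delta/r\|_T.$$
They have three further properties.

* On azimuthal triangles, $\delta_1=0$.
* On triangles disjoint from $\Omega_n$, $\delta_2=0$. There $\delta$ and $\delta_1$ have the same $L_k$ part and the same integral.
* On $\partial\Omega$, $\delta_2=0$. At boundary nodes outside $\Omega_n$, the values of $\delta$ and $\delta_1$ agree. At boundary nodes in $\Omega_n$ both vanish, since $\delta\in G^n$.

**Step 3: remove the two parts.** Set
$$v=Rx+\sum_TB_T\delta_1+(0,\delta_2/n).$$
If $\Omega_n=\emptyset$, in particular if $n=0$, then $\delta_2=0$ and the last term is omitted. Otherwise it belongs to $X^n$ by the third property. Since
$$Dv=DRx+\delta_1+\delta_2=g,$$
we have $v\in V_h^n$.

Where $\delta_1\ne0$, the triangle is meridional. Lemma 4 therefore gives $|B_T\delta_1|_{1,T}\lesssim\|\delta/r\|_T$.

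Where $\delta_2\ne0$, the triangle meets $\Omega_n$. By (10) and (4),
$$|(0,\delta_2/n)|_{1,T}\lesssim\frac{\kappa_Tr_T}{|n|h_T}\|\delta_2/r\|_T=\Big(1+\frac{r_T}{|n|h_T}\Big)\|\delta_2/r\|_T\lesssim\|\delta/r\|_T.$$
Summing squares gives $|v|_1\lesssim\|q\|$. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

Let $\Pi_{\mathbf Q}$ be the $L^2$ projection onto $\mathbf Q$. Given $U\in H^1_0$, let $V_0\in\mathbf V$ be its best approximation. Add to $V_0$ the preimage of $\Pi_{\mathbf Q}\operatorname{div}(U-V_0)$ supplied by Theorem 1(a). The result $V_*\in\mathbf V$ satisfies
$$\operatorname{div}V_*=\Pi_{\mathbf Q}\operatorname{div}U,\qquad|U-V_*|_{H^1}\lesssim\inf_{V\in\mathbf V}|U-V|_{H^1}.\tag{11}$$
Let $\mathbf Z$ be the divergence-free subspace of $\mathbf V$. The Stokes projection $\mathcal S$ is the projection onto $\mathbf Z$ that is orthogonal for $|\cdot|_{H^1}$.

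**(a)** The mixed problem is well posed by Theorem 1(a). Since $\operatorname{div}\mathbf V=\mathbf Q$, its velocity lies in $\mathbf Z$. Testing with $\mathbf Z$ shows that $U_h=\mathcal SU$, so (11) gives the velocity bound.

For all $V\in\mathbf V$,
$$(\Pi_{\mathbf Q}P-P_h,\operatorname{div}V)=\nu(\breve\nabla(U-U_h),\breve\nabla V).$$
Theorem 1(a) gives $\|\Pi_{\mathbf Q}P-P_h\|_{L^2}\lesssim\nu|U-U_h|_{H^1}$, and the pressure bound follows.

**(b)** The Galerkin solution is the best approximation in the elastic energy. Korn's inequality and comparison with $V_*$ give
$$|U-U_h|_{H^1}^2\lesssim|U-V_*|_{H^1}^2+\lambda\|(I-\Pi_{\mathbf Q})\operatorname{div}U\|_{L^2}^2.$$
Apply (11) and Theorem 1(b).

**(c)** We first bound $\mathcal SU$ in $W^{1,\infty}$. For $v\in V_h^n$, the functions $\nabla v_s$ and $(n+s)v_s/r$ in (1) are bounded. They have the form $\Phi/r^2$, with $\Phi$ piecewise polynomial of degree at most $\bar k+1$. Use (3) and equivalence of norms on the finite-dimensional space of bounded functions $\hat\Phi/\rho^2$ on $\hat T$. This gives
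$$\operatorname*{ess\,sup}_T|\breve\nabla\mathcal F_nv|\lesssim\sigma_T^{-1}|v|_{1,T}.$$

The projection $\mathcal S$ acts mode by mode. For $|n|\le N$, Proposition 7 and (11) give $|U^n-\mathcal SU^n|_{H^1}\lesssim h^2|U^n|_{H^3}$. Quasi-uniformity gives $\sigma_T\ge ch^{3/2}$. By the triangle inequality and Sobolev embedding,
$$\|\breve\nabla\mathcal SU^n\|_\infty\le C\big(\|\breve\nabla U^n\|_\infty+h^{1/2}|U^n|_{H^3}\big)\le C\|U^n\|_{H^3}.$$
Cauchy–Schwarz and (2) now yield
$$\|\breve\nabla\mathcal SU\|_\infty\le C\|U\|_{H^4}.\tag{12}$$

The rest is the energy argument for divergence-free methods, as in Schroeder and Lube [16]. Work with real fields and write $c(a,b,d)=((a\cdot\breve\nabla)b,d)$. The semidiscrete solution $U_h(t)\in\mathbf Z$ solves
$$(\partial_tU_h,V)+\nu(\breve\nabla U_h,\breve\nabla V)+c(U_h,U_h,V)=(F,V)\qquad(V\in\mathbf Z).$$
Since $c(U_h,V,V)=0$, the energy identity gives existence on $[0,t_*]$.

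Put $\eta=U-\mathcal SU$ and $\chi=\mathcal SU-U_h$. Test the difference of the two equations with $\chi$. The pressure term vanishes, as does $(\breve\nabla\eta,\breve\nabla\chi)$. We obtain
$$\tfrac12\tfrac d{dt}\|\chi\|_{L^2}^2+\nu|\chi|_{H^1}^2=-(\partial_t\eta,\chi)-c(U,\eta,\chi)-c(\eta+\chi,\mathcal SU,\chi).$$
By (11) and Theorem 1(b), $\|\eta\|_{H^1}+\|\partial_t\eta\|_{L^2}\le C\varepsilon^k$. By (12), the right side is at most $C(\varepsilon^{2k}+\|\chi\|_{L^2}^2)$. Since $\chi(0)=0$, Gronwall's lemma finishes the proof. ∎

## 8. Why the pressure space has this form

Cartesian divergence-free elements usually have discontinuous pressures with no boundary condition. Ours have $rq$ continuous, and zero on the wall in azimuthal triangles. For high modes these restrictions cannot be avoided if the shape functions come from a space independent of $n$.

By (1), the spaces $V^n$ with $|n|\ge2$ coincide as sets.

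**Proposition 8.** Let $\mathcal Y$ be a finite-dimensional subspace of this common space, and let $\mathcal Y_\theta$ consist of its azimuthal components. There is $c_{\mathcal Y}>0$ such that, for $|n|\ge2$, every $v\in\mathcal Y$ with $Dv=rq$ satisfies
$$|v|_1\ge c_{\mathcal Y}|n|\inf_{g\in\mathcal Y_\theta}\|q-g/r\|.$$

*Proof.* Take $g=nv_\theta$. Finite dimensionality and (1) give
$$\|q-g/r\|=\|\nabla\cdot(rv')/r\|\le C_{\mathcal Y}\|v/r\|\le\frac{C_{\mathcal Y}}{|n|-1}|v|_1.\qquad∎$$

Functions in $\mathcal Y_\theta$ have no jumps and vanish on $\Gamma$. Consider any pairs whose velocities lie in $\mathcal Y$ and whose pressure spaces are the images of the divergence. If these pressure spaces contain one fixed function with a jump or a nonzero wall trace, their inf-sup constants are $O(1/|n|)$. In particular, an analogue of the Scott–Vogelius element that keeps its discontinuous pressures cannot be uniformly stable.

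The wall condition in $G^n$ does not change $\mathbf Z$, so it has no effect on the computed Stokes or Navier–Stokes velocity.

**Scope.** We have treated polygonal meridian domains with Dirichlet conditions on the wall. No uniformity in the polynomial degree $k$ is claimed.
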